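\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,paralist,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\MST}{MST}
\def\eps{\varepsilon}
\def\dist{\mathbf{d}}

\title{Light Fault-Tolerant Spanners in Arbitrary Metric Spaces and on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-vertex fault-tolerant spanners of small weight. The optimal weight
$O(k^2)\,\omega(\MST)$ is known for points in $\mathbb R^d$ and in doubling
metrics, by proofs that depend on the dimension being bounded. We show that low
weight follows from sparsity alone, in every metric space. Suppose that for each
subset of the points and each single distance scale there is a fault-tolerant
$t$-spanner with $\sigma\ge k$ edges per point. Then, for fixed $\eps>0$, the
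whole space has a $k$-vertex fault-tolerant $(1+\eps)t$-spanner with
$O(\sigma n)$ edges and weight $O(tk\sigma)\,\omega(\MST)$. If the single-scale
graphs have maximum degree $\sigma$, the spanner has maximum degree $O(\sigma)$.
The factor $k\sigma$ cannot be improved. It follows that any $n$ points on a
polyhedral surface of fixed genus, or in a graph excluding a fixed minor, have a
$k$-vertex fault-tolerant $(2+\eps)$-spanner with $O(kn)$ edges and weight
$O(k^2)\,\omega(\MST)$. The stretch, size and weight are all best possible. This
answers, for these three measures, a question of Kapoor and Li.
\end{abstract}

\section{Introduction}

Let $(V,\dist)$ be a metric space on $n$ points. In a graph $H$ on a subset of
$V$, an edge $uv$ has length $\dist(u,v)$. We write $\dist_H$ for the
shortest-path distance in $H$ and $\omega(H)$ for its total length. The
\emph{lightness} of $H$ is $\omega(H)/\omega(\MST)$, where $\MST$ is a minimum
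spanning tree of $V$. The graph $H$ is a \emph{$t$-spanner} of its vertex set if
$\dist_H\le t\,\dist$.

Fix an integer $k$ with $1\le k\le n-2$. We say that $H$ \emph{$t$-protects} a
pair $u,v$ if $\dist_{H-F}(u,v)\le t\,\dist(u,v)$ for every set $F$ of at most $k$
points other than $u$ and $v$. A graph on $V$ that $t$-protects all pairs is a
\emph{$k$-vertex fault-tolerant $t$-spanner}, or $(k,t)$-VFTS. Every such graph
has minimum degree at least $k+1$. For evenly spaced points on a line, this
already forces lightness $\Omega(k^2)$.

Fault-tolerant spanners were defined by Levcopoulos, Narasimhan and
Smid~\cite{LNS}. For points in $\mathbb R^d$, Lukovszki~\cite{Luk} obtained
$O(kn)$ edges, and Czumaj and Zhao~\cite{CZ} obtained degree $O(k)$ and lightness
$O(k^2)$. Kapoor and Li~\cite{KL} proposed a fast split-tree method for the same
bounds. These weight bounds use Euclidean geometry. For doubling metrics,
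Solomon~\cite{Sol} obtained degree $O(k)$ and lightness $O(k^2+k\log n)$. Le,
Solomon and Than~\cite{LST} removed the logarithmic term, with optimal running
time. Their bounds carry a factor exponential in the doubling dimension.

Kapoor and Li end their paper by asking for an extension to geodesic distances on
a surface. Such distances need not be doubling, even on a terrain. Bhore
\emph{et al.}~\cite{BKK} showed that terrains, polygonal domains and weighted
planar graphs give the same finite metrics. Without faults, these metrics have
$(2+\eps)$-spanners with $O(n)$ edges, whereas stretch $2$ can require
$\Omega(n\log n)$ edges~\cite{BKK}. With faults, Bhattacharjee and
Inkulu~\cite{BI} obtained stretch $4+\eps$ with $O(kn\log n)$ edges on terrains,
also for weighted points. Locality-sensitive orderings~\cite{FL} give stretch
$2+\eps$ with $kn\log^{O(1)}n$ edges. We know of no earlier bound on the lightness
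of fault-tolerant spanners on general terrains that is independent of $n$.

Without faults there is a general explanation for low weight. Le and
Solomon~\cite{LS} showed that sparse single-scale spanners on all subsets yield a
light spanner of almost the same stretch. Their argument merges points into
clusters and then routes through the clusters, and a few faults can destroy such
a route. We prove a theorem of this kind in the presence of faults, with the
optimal dependence on $k$ and with control of the degree.

\paragraph{Our Results:}
Our only assumption concerns one scale at a time and does not mention weight.

\begin{definition}[Single-Scale Sparsity]\label{def:sparse}
Let $t\ge1$ and $\sigma\ge k$. The metric $V$ is \emph{$(k,t,\sigma)$-sparse} if,
for every $S\subseteq V$ and every integer $i$, some graph on $S$ with at most
$\sigma|S|$ edges $t$-protects all pairs of $S$ whose distance lies in
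$[2^{i-2},2^{i+1}]$. It is \emph{strongly} $(k,t,\sigma)$-sparse if these graphs
can be chosen with maximum degree at most $\sigma$.
\end{definition}

In the first part of the paper we prove (Theorem~\ref{thm:main}) that every
$(k,t,\sigma)$-sparse metric has a $(k,(1+\eps)t)$-VFTS with
\[
 O\big(\eps^{-1}\log^2(2/\eps)\big)\cdot\sigma n \text{ edges}
 \qquad\text{and lightness}\qquad O(\eps^{-3})\cdot tk\sigma .
\]
In the strong case the bound on the average degree also holds for the maximum
degree. The hidden constants are absolute. The degree and weight bounds
of~\cite{CZ,LST} follow in a few lines. The proof has three ingredients.

\begin{compactenum}
\item We select \emph{centers} that are far apart compared with the distances to
their $k$ nearest neighbors. A greedy spanner of the centers serves as a
\emph{guide}. It may be dense and heavy, and we use it only to mark the places and
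scales at which edges are needed.
\item We show that in every metric the marked places have total size
$O(\omega(\MST))$, when each is weighted by its scale. The proof is an exchange
argument on the shortest tree that passes close to all centers.
\item A center is represented by $k+1$ nearby \emph{surrogates}. Each use of a
center supplies it with new surrogates, unless the center is about to disappear
from the hierarchy. So every point takes part in boundedly many scales.
\end{compactenum}

In the second part we show that geodesic metrics of fixed genus, and minor-free
metrics, are $(k,2+\eps,O(k))$-sparse. This gives $O(kn)$ edges and lightness
$O(k^2)$ at stretch $2+\eps$ (Theorem~\ref{thm:surface}). We also show that
ordinary spanners can replace Definition~\ref{def:sparse} if a constant factor may
be lost in the stretch (Theorem~\ref{thm:additive}).

Several ideas come from earlier work. The centers are a variant of the density
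nets of Chan, Dinitz and Gupta~\cite{CDG}. Surrogate sets for net points are used
in~\cite{Sol,LST}, and~\cite{LST} also uses an ordinary spanner as a guide,
although there it must be light. Paying for new representatives when two sets
merge appears in~\cite{KL}. The exchange argument is inspired by the potential
arguments of~\cite{CW,BLW,LS}. Our single-scale construction for trees uses the
idea of the left-sided orderings of~\cite{FL}.

Section~\ref{sec:method} describes the method and Section~\ref{sec:properties}
analyzes it. Section~\ref{sec:surface} treats surfaces and general metrics, and
Section~\ref{sec:conclusion} concludes.

\section{$(k,t)$-VFTS Using Single-Scale Spanners}\label{sec:method}

Fix $0<\eps\le1$. Logarithms are binary, and balls are closed. Put
\[
 \eta=\frac{\eps}{100},\qquad \delta_i=\eta2^i,\qquad \theta=\frac{\eta^2}{16},\qquad
 j=\Big\lceil\log\frac{64}{\eta}\Big\rceil,\qquad
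 \Lambda=\Big\lceil\frac{88}{\eta}\Big\rceil+1 .
\]
Thus $\delta_{i+j}\ge64\cdot2^i$. A pair or edge $uv$ has \emph{level} $i$ if
$2^{i-1}<\dist(u,v)\le2^i$. Table~\ref{tab:notation} lists the objects defined
below.

\begin{table}[ht]
\centering
\caption{Notation.}\label{tab:notation}
\begin{tabular}{l|l}
\hline\hline
$B(u)$, $r(u)$ & $u$ with its $k$ nearest neighbors, and the radius of this set\\
$C$, $c(u)$ & the centers, and the center assigned to $u$\\
$A_i$ & the active points of level $i$\\
$G$, $G_i$ & the guide graph, and its state before level $i$\\
$N_i$, $p_i(x)$ & the level-$i$ net of $C$, and the net point nearest to $x$\\
$Q_i$ & the marked points of $N_i$\\
$A_i(x)$, $S_i(x)$ & the active points near $x$, and the surrogates of $x$\\
$P_i$ & the set on which the level-$i$ spanner is built\\
\hline
\end{tabular}
\end{table}

\subsection{Centers and Active Points}

For $u\in V$, let $B(u)$ consist of $u$ and its $k$ nearest neighbors, with ties
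broken arbitrarily. Let $r(u)$ be the largest distance from $u$ to $B(u)$. This is
the smallest radius of a ball about $u$ that contains at least $k+1$ points. Hence
$|r(u)-r(v)|\le\dist(u,v)$.

Scan $V$ in nondecreasing order of $r$, starting from $C=\emptyset$. If some point
of $C$ is within $8r(u)/\eta$ of the current point $u$, call one such point
$c(u)$. Otherwise add $u$ to $C$ and put $c(u)=u$. The points of $C$ are the
\emph{centers}. For all $u\in V$ and all distinct $x,y\in C$,
\begin{equation}\label{eq:centers}
 r(c(u))\le r(u),\qquad \dist(u,c(u))\le 8r(u)/\eta,\qquad
 r(x)<\eta\,\dist(x,y)/8 .
\end{equation}
In particular, the sets $B(x)$, $x\in C$, are pairwise disjoint.

The \emph{active} points of level $i$ are
\[
 A_i=\{u\in V \mid \theta2^{i-1}\le r(u)\le2^{i+1}\}.
\]

\begin{lemma}\label{lem:active}
Each point is active at no more than $2j$ levels, and
$\sum_i2^i|A_i|=O(k\eta^{-2})\,\omega(\MST)$.
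\end{lemma}
\begin{proof}
Take a cyclic tour of $V$ of length at most $2\omega(\MST)$. Then $r(u)$ is at most
the total length of the $k$ tour edges that follow $u$. Summing over $u$ gives
\begin{equation}\label{eq:radii}
 \sum_{u\in V}r(u)\le2k\,\omega(\MST).
\end{equation}
A point $u$ is active exactly when $r(u)/2\le2^i\le2r(u)/\theta$. There are at most
$1+\log(4/\theta)\le2j$ such powers of two, and their sum is at most
$4r(u)/\theta$.
\end{proof}

\subsection{The Guide Graph and Marked Net Points}

Let $T$ be a minimum spanning tree of $C$, so that $\omega(T)\le2\omega(\MST)$.
Starting from $T$, scan the pairs of centers in nondecreasing order of distance.
Add the edge $xy$ whenever the current graph distance between $x$ and $y$ exceeds
$(1+20\eta)\dist(x,y)$. The result is the \emph{guide graph} $G$, a
$(1+20\eta)$-spanner of $C$. Let $G_i$ consist of all of $T$ together with the
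added edges of level less than $i$. By construction,
\begin{align}
 \dist_{G_i}(x,y)&\le2\,\dist(x,y)
   &&\text{if $x,y\in C$ and }\dist(x,y)\le2^{i-1},\label{eq:short}\\
 \dist_{G_i}(u,v)&>\dist(u,v)+10\delta_i
   &&\text{if $uv$ is an added edge of level $i$.}\label{eq:gap}
\end{align}

Next choose nested nets $N_{i+1}\subseteq N_i\subseteq C$. When $\delta_i$ is at
least the diameter of $C$, the net $N_i$ is one fixed center. Going downwards,
extend $N_{i+1}$ to a maximal set $N_i$ whose pairwise distances exceed
$\delta_i$. Every center $x$ has a nearest point $p_i(x)\in N_i$, at distance at
most $\delta_i$.

\begin{definition}[Marked Point]
A point $x\in N_i$ is \emph{marked} at level $i$ if
\begin{compactenum}
\item[(M1)] $x=p_i(u)$ for an endpoint $u$ of a level-$i$ edge of $G$, or
\item[(M2)] more than $\Lambda$ points of $N_i$ lie within $2^{i+2}$ of $x$.
\end{compactenum}
The set of marked points of level $i$ is denoted by $Q_i$.
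\end{definition}

\begin{lemma}\label{lem:neighbors}
Every $x\in Q_i$ has another point of $N_i$ within distance $2^{i+2}$. Every
$u\in V$ is within $2^{i+1}$ of at most $\Lambda$ points of $N_i\setminus Q_i$.
\end{lemma}
\begin{proof}
The first claim is clear under (M2). Under (M1), with edge $uv$, take $p_i(v)$.
Its distance from $x$ differs from $\dist(u,v)$ by at most $2\delta_i$, so it is
positive and at most $2^{i+2}$. For the second claim, the points in question lie
within $2^{i+2}$ of each other, and none of them satisfies (M2).
\end{proof}

It follows that only finitely many sets $Q_i$ are nonempty. The same holds for the
sets $A_i$.

\subsection{Surrogates}

A net point $x\in N_i$ is \emph{solid} at level $i$ if $r(x)\le\delta_i/8$. We will
use the following fact:
\begin{equation}\label{eq:solid}
 \text{if $y\in C$ and $r(y)\le\delta_i/8$, then $p_i(y)$ is solid at level $i$.}
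\end{equation}
This is trivial when $p_i(y)=y$, and otherwise it follows from the last inequality
of~\eqref{eq:centers}.

For a solid $x\in N_i$, let $A_i(x)$ be the set of points of $A_i$ within
$2^{i+1}$ of $x$. Centers receive sets of points as \emph{gifts}. Every center $x$
receives $B(x)$ at level $-\infty$. At a level $i$ at which $x\in N_i$ is solid,
the rule is as follows.
\begin{compactitem}
\item If $x\notin Q_i$, it receives $A_i(x)$.
\item If $x\in Q_i\cap N_{i+j}$, it receives $B(y)$ for one point
$y\in N_i\setminus\{x\}$ with $\dist(x,y)\le2^{i+2}$. Such a point exists by
Lemma~\ref{lem:neighbors}.
\item If $x\in Q_i\setminus N_{i+j}$, it receives nothing.
\end{compactitem}
A point may be given several times, and to several centers.

\begin{definition}[Surrogates]
Let $x\in N_i$ be solid. Consider the gifts that $x$ receives at levels at most
$i-j$. The set $S_i(x)$ consists of the $k+1$ distinct points in these gifts that
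were received most recently. Ties are broken arbitrarily.
\end{definition}

By~\eqref{eq:centers}, a gift of finite level $h$ lies within $5\cdot2^h$ of its
receiver. Since $5\cdot2^{i-j}\le\delta_i/8$ and $x$ is solid,
\begin{equation}\label{eq:surrogate}
 \dist(x,z)\le\delta_i/8\qquad\text{for all }z\in S_i(x).
\end{equation}

\subsection{The Method}

Call a solid point $x\in N_i$ \emph{busy} if $x\in Q_i$ or $|A_i(x)|>k$, and
\emph{quiet} otherwise. Algorithm~\ref{alg:main} passes the surrogates of busy
points to a single-scale spanner and connects those of quiet points directly.
Loops and repeated edges are discarded.

\begin{algorithm}[ht]
\caption{A light $(k,(1+\eps)t)$-VFTS from single-scale spanners}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute $C$, $G$, and the sets $A_i$, $N_i$, $Q_i$ and $S_i(x)$.
\STATE Let $E_0$ contain every pair $uv$ with $\dist(u,v)<\min\{r(u),r(v)\}$.
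\FOR{each level $i$ with $A_i\cup Q_i\ne\emptyset$}
\STATE For each quiet $x\in N_i$, add to $E_0$ all edges between $A_i(x)$ and $S_i(x)$.
\STATE Let $P_i$ be the union of $A_i$ and the sets $S_i(x)$ over all busy $x\in N_i$.
\STATE Take a graph $H_i$ on $P_i$ that $t$-protects all pairs of $P_i$ whose distance
lies in $[2^{i-2},2^{i+1}]$. Delete its edges longer than $t2^{i+1}$, which these
pairs do not need.
\ENDFOR
\STATE Return the graph $H$ on $V$ formed by $E_0$ and all the $H_i$.
\end{algorithmic}
\end{algorithm}

\section{Properties: Degree, Stretch, and Weight}\label{sec:properties}

The edge set $E_0$ and the sets $P_i$ do not depend on $t$ or on the graphs $H_i$.
Our bounds on them hold in every metric space.

\subsection{Degree Property}

\begin{theorem}\label{thm:degree}
Every point belongs to $O(j^2/\eta)$ of the sets $P_i$ and is incident to
$O(kj^2/\eta)$ edges of $E_0$. Moreover, every subset of $P_i$ of diameter less
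than $\theta2^{i-1}$ has at most $2k+1$ points.
\end{theorem}
\begin{proof}
Fix $z\in V$. We first count the gifts that contain $z$. There is at most one
center $y$ with $z\in B(y)$. Suppose that $B(y)$ is given to $x$ at a finite level
$i$. Then $x\in N_{i+j}$ and $\dist(x,y)\le2^{i+2}$. Distinct points of $N_{i+j}$
are more than $64\cdot2^i$ apart. So $x$ is determined by $y$ and $i$, and
$y\in N_i\setminus N_{i+j}$, which holds for at most $j$ levels. By
Lemmas~\ref{lem:active} and~\ref{lem:neighbors}, $z$ lies in at most $2j\Lambda$
gifts of the form $A_i(x)$. In total, at most $1+j+2j\Lambda=O(j/\eta)$ gifts
contain $z$.

Whenever $z\in S_i(x)$ at a level $i$ processed by the algorithm, charge this to
the last gift containing $z$ that $x$ receives at a level at most $i-j$. Fix a
gift, with receiver $x$ and level $h$, and suppose that the set $I$ of levels
charged to it is nonempty. Let $m=\max I$. Since $z\in S_m(x)$,
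\begin{equation}\label{eq:few}
 \text{$x$ receives at most $k$ distinct points at the levels in $(h,m-j]$.}
\end{equation}
Consider $i\in I$ with $i\le m-j$. Then $i\in(h,m-j]$ and
$x\in N_m\subseteq N_{i+j}$. If $x$ were marked at level $i$, it would receive
$k+1$ points, contrary to~\eqref{eq:few}. So $x$ is unmarked and receives $A_i(x)$.
By~\eqref{eq:few}, $x$ is quiet at level $i$. The sets $A_i(x)$ for these levels
contain at most $k$ distinct points altogether, and each is active at no more than
$2j$ levels. Their sizes therefore sum to at most $2jk$.

There are at most $j$ further levels in $I$. At each of them, either $z$ is put in
$P_i$, or $z$ is joined to the at most $k$ points of $A_i(x)$. So one gift accounts
for at most $j$ memberships and at most $3jk$ edges.

As an active point, $z$ lies in at most $2j$ sets $P_i$ and gets at most
$2j\Lambda(k+1)$ edges in Step~4. It gets at most $k$ edges in Step~2. This proves
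the first statement.

A set of diameter less than $\theta2^{i-1}$ contains at most $k$ points of $A_i$,
by the definitions of $r$ and $A_i$. By~\eqref{eq:surrogate}, the sets $S_i(x)$ of
different net points are more than $3\delta_i/4$ apart, so it meets at most one of
them. This proves the second statement.
\end{proof}

\subsection{The Spanner Property}

\begin{theorem}\label{thm:stretch}
The graph $H$ is a $(k,(1+\eps)t)$-VFTS.
\end{theorem}
\begin{proof}
Fix $F\subseteq V$ with $|F|\le k$, and write $\dist'$ for the distance in $H-F$.
We prove $\dist'(u,v)\le(1+100\eta)t\,\dist(u,v)$ for $u,v\notin F$, by induction on
$D=\dist(u,v)$. The case $D=0$ is trivial. The induction hypothesis gives
$\dist'\le2t\,\dist$ for all surviving pairs at distance less than $D$.

Let $i$ be the level of $uv$, so that $\delta_i\le2\eta D$. Assume $r(u)\ge r(v)$.
If $D<r(v)$, then $uv\in E_0$. So we may assume $r(v)\le D$, and then
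$r(u)\le2D\le2^{i+1}$. By~\eqref{eq:centers}, for every $w\in V$,
\begin{equation}\label{eq:small}
 r(w)<\theta2^{i-1}\quad\Longrightarrow\quad
 \dist(w,c(w))\le\delta_i/4\ \text{ and }\ r(c(w))\le\delta_i/8 .
\end{equation}

\textbf{Case 1:} $r(v)\ge\theta2^{i-1}$. Both points lie in $A_i\subseteq P_i$, so
$H_i$ $t$-protects them.

\textbf{Case 2:} $r(v)<\theta2^{i-1}\le r(u)$. Here $u\in A_i$. Let $x=p_i(c(v))$.
By~\eqref{eq:solid} and~\eqref{eq:small}, $x$ is solid and
$\dist(v,x)\le5\delta_i/4$. Hence $u\in A_i(x)$. Choose $z\in S_i(x)\setminus F$.
By~\eqref{eq:surrogate}, $\dist(v,z)\le2\delta_i\le4\eta D$. In particular,
$\dist(u,z)\in[2^{i-2},2^{i+1}]$. If $x$ is quiet, then $uz\in E_0$. If $x$ is
busy, then $u,z\in P_i$. In both cases $\dist'(u,z)\le t\,\dist(u,z)$. By
induction,
\[
 \dist'(u,v)\le t(1+4\eta)D+2t\cdot4\eta D=(1+12\eta)tD .
\]

\textbf{Case 3:} $r(u)<\theta2^{i-1}$. For every center $x$, fix a point
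$\bar x\in B(x)\setminus F$. Let $a=c(u)$ and $b=c(v)$. By~\eqref{eq:small},
\[
 \dist(u,\bar a)\le\eta D,\qquad \dist(v,\bar b)\le\eta D,\qquad
 \dist(a,b)\le(1+\eta)D .
\]
So $G$ has a path from $a$ to $b$ of length at most $(1+20\eta)(1+\eta)D\le2D$.

Let $xy$ be an edge of this path, with length $e$ and level $h$.
By~\eqref{eq:centers}, $r(x)<\eta e/8\le\delta_h/8$. Thus $p_h(x)$ is solid
by~\eqref{eq:solid}. It is marked by (M1), and so it is busy. Choose
$z_x\in S_h(p_h(x))\setminus F$. Then $z_x\in P_h$, and both $\dist(x,z_x)$ and
$\dist(\bar x,z_x)$ are at most $5\delta_h/4\le3\eta e<D$. Choose $z_y$ in the same
way. The distance $\dist(z_x,z_y)$ differs from $e$ by at most $6\eta e$, so it lies
in $[2^{h-2},2^{h+1}]$. Using $H_h$ for this pair, and induction at both ends, we
get
\[
 \dist'(\bar x,\bar y)\le t(1+6\eta)e+2\cdot2t\cdot3\eta e=(1+18\eta)te .
\]
Now sum along the path, and apply induction to $u,\bar a$ and to $\bar b,v$. As
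$\eta\le1/100$,
\[
 \dist'(u,v)\le\big[(1+18\eta)(1+20\eta)(1+\eta)+4\eta\big]tD\le(1+100\eta)tD .\qedhere
\]
\end{proof}

\subsection{The Weight Property}

The sum $\sum_i2^i|N_i|$ over the relevant levels can be
$\Omega(\log n)\,\omega(T)$, even on a line. The next lemma shows that the marked
points avoid this loss. It is the main step of the proof.

\begin{lemma}\label{lem:marked}
$\sum_i2^i|Q_i|=O(j\eta^{-2})\,\omega(T)$.
\end{lemma}
\begin{proof}
An edge of $T$ of level $i$ marks at most two points and is longer than $2^{i-1}$.
Points marked in this way contribute at most $4\omega(T)$. It remains to treat the
set $Q_i'$ of points that are marked by (M2), or by (M1) for an added edge.

\emph{The potential.} In this proof, weighted graphs are continuous spaces in
which each edge is an interval of its length. A \emph{skeleton of level $i$}
consists of
\begin{compactitem}
\item a finite weighted tree $\Gamma$, possibly a single point,
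\item a $1$-Lipschitz map $\varphi:\Gamma\to G_i$, and
\item for each center $x$, an \emph{anchor} $x'\in\Gamma$ with
$\dist_{G_i}(x,\varphi(x'))\le\delta_i/4$.
\end{compactitem}
Let $\Phi_i$ be the infimum of $\omega(\Gamma)$ over all skeletons of level $i$.
The tree $T$ is a skeleton of every level, and a skeleton of level $i$ is also one
of level $i+1$. Hence $0\le\Phi_{i+1}\le\Phi_i\le\omega(T)$. We will prove that
\begin{equation}\label{eq:drop}
 2^i|Q_i'|=O\big(\eta^{-2}(\Phi_i-\Phi_{i+j})+\eta^{-1}2^i\big).
\end{equation}
This suffices. Indeed, $\sum_i(\Phi_i-\Phi_{i+j})\le j\,\omega(T)$. Also,
$Q_i\ne\emptyset$ implies $|N_i|\ge2$ and hence $\delta_i<\omega(T)$. So the values
$2^i$ with $Q_i\neq\emptyset$ sum to at most $2\omega(T)/\eta$.

Fix $i$, and write $\rho=2^i$ and $\delta=\delta_i=\eta\rho$. Take any skeleton
$\Gamma$ of level $i$. For all centers $x,y$,
\begin{equation}\label{eq:anchors}
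 \dist_\Gamma(x',y')\ge\dist_{G_i}(x,y)-\delta/2\ge\dist(x,y)-\delta/2 .
\end{equation}
We will turn $\Gamma$ into a shorter skeleton of level $i+j$.

\emph{Step 1: trimming.} Root $\Gamma$ at any point. The \emph{trunk}
$\Gamma^\circ$ is the subtree formed by the root and all points that have a
descendant at distance at least $\rho$. Let $X=\omega(\Gamma)-\omega(\Gamma^\circ)$,
and let $\lambda$ be the number of leaves of the trunk other than the root. Below
each such leaf, a path of length $\rho$ has been removed. These paths are disjoint,
so $\lambda\le X/\rho$. Call the root, the leaves and the branch points of the trunk
\emph{special}. They cut the trunk into at most $2\lambda$ paths, called
\emph{chains}.

The \emph{foot} $x''$ of a center $x$ is the first point of the trunk on the path
from $x'$ to the root. Always $\dist_\Gamma(x',x'')\le\rho$. Call $x$ \emph{low} if
$\dist_\Gamma(x',x'')\le\delta/8$. By~\eqref{eq:anchors}, the anchors of distinct
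points of $N_i$ are more than $\delta/2$ apart. This has two consequences.
\begin{compactenum}
\item[(a)] At most $8X/\delta$ points of $N_i$ are not low. For these points, the
paths of length $\delta/8$ going up from the anchors are disjoint and lie outside
the trunk.
\item[(b)] A path of length $L$ in the trunk contains the feet of at most
$4L/\delta+1$ low points of $N_i$, because these feet are more than $\delta/4$ apart.
\end{compactenum}

\emph{Step 2: private intervals.} We discard points of $Q_i'$ in stages. First
discard those that are not low. Then discard those whose foot is within $11\rho$ of
a special point, measured in $\Gamma$. These feet lie on at most $4\lambda+1$ paths
of length at most $11\rho$. By (b), this discards at most $(4\lambda+1)(44/\eta+1)$
points.

Each remaining point $x$ has a closed interval $I_x$ of length $22\rho$, with
midpoint $x''$, in the interior of a chain. By (b), each of these intervals meets
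at most $176/\eta+1$ of them, itself included. Greedily keep a fraction at least
$1/(176/\eta+1)$ of the points so that their intervals are pairwise disjoint.

Finally, discard $x$ if the part of $\Gamma\setminus\Gamma^\circ$ hanging from $I_x$
has total length more than $\delta/8$. The intervals are disjoint, so this discards
at most $8X/\delta$ points. Let $Z$ be the set that remains. For each $x\in Z$,
\begin{equation}\label{eq:low}
 \text{every center whose foot lies in $I_x$ is low.}
\end{equation}

\emph{Step 3: links.} We give each $x\in Z$ a \emph{partner} $y\in C$ with
$\dist_G(x,y)\le8\rho$.

Suppose that $x$ satisfies (M2). By~\eqref{eq:low} and (b), at most
$88/\eta+1\le\Lambda$ points of $N_i$ have their feet in $I_x$. So we can choose
$y\in N_i$ with $\dist(x,y)\le4\rho$ and $y''\notin I_x$. Then
$\dist_G(x,y)\le8\rho$.

Otherwise $x=p_i(u)$ for an added edge $uv$ of level $i$, and we choose $y=v$.
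By~\eqref{eq:short}, $\dist_{G_i}(x,u)\le2\delta$. Therefore
$\dist_G(x,y)\le\dist(u,v)+2\delta\le8\rho$, and~\eqref{eq:gap} gives
\begin{equation}\label{eq:shortcut}
 \dist_{G_i}(x,y)>\dist(u,v)+8\delta\ge\dist_G(x,y)+6\delta .
\end{equation}

In either case, consider the walk that visits
$\varphi(x''),\varphi(x'),x,y,\varphi(y'),\varphi(y'')$ in order. It uses a shortest
path of $G$ from $x$ to $y$, and shortest paths of $G_i$ elsewhere. As
$\dist_G(x,y)\le2^{i+3}$, the walk lies in $G_{i+4}\subseteq G_{i+j}$. The
\emph{link} of $x$ is a new edge between $x''$ and $y''$, whose length is chosen as
follows.
\begin{compactitem}
\item If $y''\notin I_x$, the link has length $10\rho$. The walk has length at most
$9\rho+\delta$.
\item If $y''\in I_x$, the link has length $\dist_G(x,y)+\delta$. Both $x$ and $y$
are low, so the walk has length at most $\dist_G(x,y)+3\delta/4$. In this case the
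partner came from an added edge. By~\eqref{eq:anchors} and~\eqref{eq:shortcut}, the
part of $I_x$ between $x''$ and $y''$ has length at least
$\dist_{G_i}(x,y)-3\delta/4>\dist_G(x,y)+5\delta$.
\end{compactitem}
The link is at least as long as the walk. So $\varphi$ extends over the link as a
$1$-Lipschitz map into $G_{i+j}$.

\emph{Step 4: exchanges.} Draw an arc from $x\in Z$ to $z\in Z\setminus\{x\}$ if the
foot of the partner of $x$ lies in $I_z$. Each point has at most one outgoing arc.
So every subgraph has a vertex of degree at most two, and the graph is
$3$-colorable. Choose $Z'\subseteq Z$ with $|Z'|\ge|Z|/3$ that spans no arc.

Start with the tree $\Gamma^\circ$ and process the points $x\in Z'$ one at a time.
For each, we insert its link and delete an open subinterval of $I_x$. When $x$ is
reached, $I_x$ is intact and no link is attached to it, by disjointness and the
choice of $Z'$. The foot $y''$ of its partner lies in no other interval of $Z'$, so
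it is still present. The link closes exactly one cycle.
\begin{compactitem}
\item If $y''\notin I_x$, the cycle contains one half of $I_x$, because $I_x$ has no
branch points. Delete the interior of this half. The net saving is
$11\rho-10\rho\ge\delta$.
\item If $y''\in I_x$, delete the interior of the part of $I_x$ between $x''$ and
$y''$. The net saving is at least $4\delta$.
\end{compactitem}
In both cases we delete an unbranched part of the cycle, so we again have a tree.

The final tree has length at most $\omega(\Gamma)-X-\delta|Z'|$. Its map into
$G_{i+j}$ is $1$-Lipschitz on every edge, and hence on the whole tree. Every foot is
within $11\rho$, in $\Gamma$, of a trunk point that was never deleted. Take such a
point as the new anchor. Its image is within
$\delta/4+\rho+11\rho\le\delta_{i+j}/4$ of the corresponding center, in $G_i$. So we
have a skeleton of level $i+j$, and
\[
 X+\delta|Z'|\le\omega(\Gamma)-\Phi_{i+j}.
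\]
On the other hand, (a) and Step~2 give
\[
 |Q_i'|\le\frac{8X}{\delta}
  +\Big(\frac{4X}{\rho}+1\Big)\Big(\frac{44}{\eta}+1\Big)
  +\Big(\frac{176}{\eta}+1\Big)\Big(\frac{8X}{\delta}+3|Z'|\Big).
\]
Thus $\rho|Q_i'|=O\big(\eta^{-2}(X+\delta|Z'|)+\eta^{-1}\rho\big)$. Letting
$\omega(\Gamma)$ tend to $\Phi_i$ proves~\eqref{eq:drop}.
\end{proof}

\begin{theorem}\label{thm:weight}
$\sum_i2^i|P_i|=O(k\eta^{-3})\,\omega(\MST)$ and
$\omega(E_0)=O(k^2\eta^{-3})\,\omega(\MST)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:neighbors}, the sizes $|A_i(x)|$, summed over the unmarked solid
points $x\in N_i$, total at most $\Lambda|A_i|$. An unmarked busy point has
$|S_i(x)|=k+1\le|A_i(x)|$. Hence
\[
 |P_i|\le(1+\Lambda)|A_i|+(k+1)|Q_i|,
\]
and the first bound follows from Lemmas~\ref{lem:active} and~\ref{lem:marked}.

Step~2 of the algorithm adds weight at most $k\sum_ur(u)$. At level $i$, Step~4
adds at most $(k+1)\Lambda|A_i|$ edges, each of length at most $3\cdot2^i$. The
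second bound follows from~\eqref{eq:radii} and Lemma~\ref{lem:active}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $V$ be a $(k,t,\sigma)$-sparse metric on $n$ points, and let $0<\eps\le1$. Then
$V$ has a $(k,(1+\eps)t)$-VFTS with $O(\eps^{-1}\log^2(2/\eps))\,\sigma n$ edges and
weight $O(\eps^{-3}tk\sigma)\,\omega(\MST)$. If $V$ is strongly
$(k,t,\sigma)$-sparse, the spanner can also be given maximum degree
$O(\eps^{-1}\log^2(2/\eps))\,\sigma$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} with the graphs $H_i$ of Definition~\ref{def:sparse}.
Theorem~\ref{thm:stretch} gives the stretch. Theorem~\ref{thm:degree} and
$\sigma\ge k$ give the size and the degree. Finally,
$\omega(H_i)\le\sigma|P_i|\cdot t2^{i+1}$, so Theorem~\ref{thm:weight} gives the
weight.
\end{proof}

Given the distances, all steps other than finding the $H_i$ take polynomial time.

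\paragraph{Tightness:}
The factor $k\sigma$ is needed even for $t=1$ and arbitrarily large $\sigma$. Take
$m\ge3$ groups of $q=\lfloor k/2\rfloor+1$ points each, with distance $1$ between
groups and $1/n$ inside a group. This metric is strongly $(k,1,\sigma)$-sparse for
$\sigma=n=mq$, and $\omega(\MST)\le m$. Let $u,v$ lie in different groups, and let
the other $2(q-1)\le k$ points of these two groups fail. Then every path from $u$ to
$v$ other than the edge $uv$ has length at least $2$. So stretch below $2$ forces
all $\binom m2q^2$ edges between groups, and the lightness is at least
$(m-1)q^2/2=\Omega(k\sigma)$.

\paragraph{Bounded dimension:}
Suppose that $V$ has doubling dimension $d\ge1$. Take $t=1$, and let $H_i$ contain
all pairs of $P_i$ at distance at most $2^{i+1}$. By the last statement of
Theorem~\ref{thm:degree}, $H_i$ has degree $(2/\eps)^{O(d)}k$. As above, $H$ is a
$(k,1+\eps)$-VFTS with degree $(2/\eps)^{O(d)}k$ and lightness
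$(2/\eps)^{O(d)}k^2$. These are the bounds of~\cite{LST}, without their running
time.

\section{$(k,t)$-VFTS on Surfaces and in General Metrics}\label{sec:surface}

\subsection{Single-Scale Spanners from Tree Covers}

A \emph{$(\tau,\alpha)$-tree cover} of $V$ is a family of $\tau$ weighted trees whose
vertex sets contain $V$. Every tree $R$ in the family must satisfy
$\dist_R\ge\dist$ on $V$. For every pair $u,v\in V$, some tree must satisfy
$\dist_R(u,v)\le\alpha\,\dist(u,v)$. The trees may have vertices outside $V$, but
our spanners do not use them.

\begin{lemma}\label{lem:cover}
If $V$ has a $(\tau,\alpha)$-tree cover and $0<\eps\le1$, then $V$ is
$(k,2\alpha+\eps,\sigma)$-sparse with $\sigma=O(\tau\alpha k/\eps)$.
\end{lemma}
\begin{proof}
Fix $S\subseteq V$ and $i$, and put $\beta=\eps2^i/16$. Root each tree $R$, and call
a point of $R$ a \emph{portal} if its depth is a multiple of $\beta$. Subdivide
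edges so that the portals are vertices. The \emph{cluster} of a portal $p$ consists
of the points of $S$ in the subtree of $p$ that are within tree distance
$\alpha2^{i+1}+\beta$ of $p$. Its \emph{hubs} are the $k+1$ members closest to $p$ in
$R$, or all members if there are fewer. Join every member of a cluster to every hub
of that cluster. A point lies in $O(\alpha/\eps)$ clusters of each tree, so there
are $O(\tau\alpha k/\eps)|S|$ edges.

Let $u,v\in S$ be at distance $D\in[2^{i-2},2^{i+1}]$, and let $F$ be a set of at
most $k$ other points. Choose a tree $R$ with $\dist_R(u,v)\le\alpha D$. Let $p$ be
the lowest portal that is a common ancestor of $u$ and $v$. Then $u$ and $v$ belong
to the cluster of $p$, and
\[
 \dist_R(u,p)+\dist_R(v,p)\le\alpha D+2\beta .
\]
If $u$ or $v$ is a hub, then $uv$ is an edge. Otherwise there are $k+1$ hubs, and
some hub $w$ is not in $F$. It is at least as close to $p$ as $u$ and $v$ are. So
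the path $u,w,v$ has length at most
\[
 \dist_R(u,p)+2\dist_R(w,p)+\dist_R(v,p)\le2(\alpha D+2\beta)\le(2\alpha+\eps)D .\qedhere
\]
\end{proof}

\subsection{Geodesic Spanners}

We use the following theorem of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than.

\begin{theorem}[\cite{CC1,CC2}]\label{thm:trees}
For every $h$ and $0<\eps<1$ there is a number $\tau(h,\eps)$ such that the
shortest-path metric of every weighted $K_h$-minor-free graph has a
$(\tau(h,\eps),1+\eps)$-tree cover. For planar graphs, $\eps^{-O(1)}$ trees suffice
as $\eps\to0$.
\end{theorem}

\begin{theorem}\label{thm:surface}
Fix $0<\eps\le1$. Let $V$ be a set of $n$ points on a connected polyhedral surface
of fixed genus, with the geodesic distance, or a set of $n$ vertices of a connected
weighted graph that excludes a fixed minor. For every $1\le k\le n-2$, the set $V$
has a $(k,2+\eps)$-VFTS with $O(kn)$ edges and weight $O(k^2)\,\omega(\MST)$. The
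constants depend only on $\eps$ and on the genus or the excluded minor. For
terrains, polygonal domains and planar graphs they are polynomial in $1/\eps$.
\end{theorem}
\begin{proof}
On a surface, draw one shortest path for each pair of points of $V$. These paths
are polygonal, so their union is a finite weighted graph embedded in the surface.
Its distances on $V$ are the geodesic distances. By Euler's formula, it excludes a
clique minor whose size depends only on the genus. So it suffices to treat graphs.

Apply Theorem~\ref{thm:trees} and then Lemma~\ref{lem:cover}, both with parameter
$\eps/10$. They show that $V$ is $(k,2+3\eps/10,O(k))$-sparse. Now apply
Theorem~\ref{thm:main} with parameter $\eps/10$, and note that
$(1+\eps/10)(2+3\eps/10)\le2+\eps$.
\end{proof}

The bounds do not depend on the number or shape of the faces, or on the number of
holes. The size and weight are optimal already for collinear points. The stretch
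cannot be lowered to $2$, even for $k=1$, because terrains can then require
$\Omega(n\log n)$ edges~\cite{BKK}. No degree bound independent of $n$ is possible
either. The leaves of a star form a uniform metric, which can be realized on a
terrain~\cite{BKK}. Every $t$-spanner of a uniform metric connects all pairs by at
most $t$ edges, so it has degree $n^{\Omega(1/t)}$.

\subsection{General Metrics}

For an integer $\kappa\ge1$, Bodwin and Patel~\cite{BP} proved that every weighted
graph on $m$ vertices has a $(k,2\kappa-1)$-VFTS with
$O(k^{1-1/\kappa}m^{1+1/\kappa})$ edges. So Theorem~\ref{thm:main} applies to every
metric, with $\sigma=O(k^{1-1/\kappa}n^{1/\kappa})$. For fixed $\eps$, it keeps their
size bound at stretch $(1+\eps)(2\kappa-1)$ and adds the lightness bound
$O(\kappa k^{2-1/\kappa}n^{1/\kappa})$.

If a constant factor may be lost in the stretch, centers alone give a smaller
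graph, starting from an ordinary spanner.

\begin{theorem}\label{thm:additive}
Every metric $V$ has a subset $C$ of at most $n/(k+1)$ points with the following
property. From any $t$-spanner $H_C$ of $C$ one obtains a $(k,15t+6)$-VFTS of $V$
with $O(kn)+(k+1)|E(H_C)|$ edges and weight at most
$O(k^2)\,\omega(\MST)+3(k+1)\,\omega(H_C)$.
\end{theorem}
\begin{proof}
Scan $V$ in nondecreasing order of $r$. This time, make $u$ a center if $B(u)$ is
disjoint from $B(x)$ for all earlier centers $x$. Then $|C|\le n/(k+1)$, and every
$u$ has a center $c(u)$ within distance $2r(u)$. Number the points of $B(x)$, for
$x\in C$, as $x^0,\dots,x^k$.

Join each $u$ to all points of $B(u)\cup B(c(u))$. These $O(k)$ edges have length at
most $3r(u)$, so~\eqref{eq:radii} bounds their total weight. For each edge $xy$ of
$H_C$, add the $k+1$ edges $x^ay^a$. As $y\notin B(x)$ and $x\notin B(y)$, we have
$r(x),r(y)\le\dist(x,y)$. So these edges have length at most $3\dist(x,y)$.

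Let $u,v\notin F$, where $|F|\le k$, and put $D=\dist(u,v)$. If
$D<\max\{r(u),r(v)\}$, then $uv$ is an edge. Otherwise
$\dist(c(u),c(v))\le5D$. The sets $B(x)$ are disjoint, so for some index $a$ no point
$x^a$ lies in $F$. Go from $u$ to $c(u)^a$, follow the $a$-th copy of $H_C$ to
$c(v)^a$, and go to $v$. The length is at most $3D+15tD+3D$.
\end{proof}

Chechik and Wulff-Nilsen~\cite{CW} proved that every $m$-point metric has an
$O(\kappa)$-spanner with $O(m^{1+1/\kappa})$ edges and lightness $O(m^{1/\kappa})$.
Using it as $H_C$, we find that every metric has a $(k,O(\kappa))$-VFTS with
\[
 O\big(kn+n^{1+1/\kappa}\big)\text{ edges}\qquad\text{and lightness}\qquad
 O\big(k^2+kn^{1/\kappa}\big).
\]
In particular, the Euclidean bounds of $O(kn)$ edges and lightness $O(k^2)$ hold in
every metric at stretch $O(\log n/\log(k+1))$.

\section{Conclusion}\label{sec:conclusion}

We have shown that in any metric space, light fault-tolerant spanners can be built
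from sparse ones for a single scale. The stretch grows by a factor $1+\eps$, and the
size and degree grow by constant factors. For fixed stretch, the lightness exceeds
the sparsity by the optimal factor $O(k)$. On surfaces of fixed genus this gives
optimal stretch, size and weight.

We have not optimized the dependence on $\eps$, and our reduction takes polynomial
rather than near-linear time. We leave open whether the geodesic spanners of
Theorem~\ref{thm:surface} can be built in time near-linear in $kn$ and the size of
the surface.

\end{document}
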